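\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-non}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\db}{\bar\partial}
\newcommand{\tM}{\widetilde M}
\newcommand{\tomega}{\widetilde\omega}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Symplectic cohomological rigidity]
{Symplectic cohomological rigidity via almost holomorphic subbundles}
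\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when an isomorphism between the integral cohomology rings of two
symplectic Bott manifolds that matches their symplectic classes comes from a
symplectomorphism. Pabiniak and Tolman showed that it does if the forms are
rational and the rational cohomology ring is that of $(\CP^1)^n$. We prove it
for all K\"ahler forms on all Bott manifolds that satisfy a non-resonance
condition. These include the manifolds just mentioned, all Bott manifolds of
real dimension six, all Fano Bott manifolds, and a set of Bott towers of density
one in each dimension. For an arbitrary Bott manifold we prove it on a non-empty
open cone of K\"ahler classes, and we show that the cohomology ring and the first
Chern class classify Bott manifolds up to symplectic deformation.
\end{abstract}
\maketitle

\section{Introduction}

The cohomology ring is usually far too coarse to determine a manifold. Masuda
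and Suh asked whether smooth compact toric varieties are an exception \cite{MS}.
Fu, Gong, Ivanov and Li recently showed that they are not, from complex dimension
four on \cite{FGIL}. The answer is positive, however, for a large subfamily. A
{\bf Bott tower} $B$ of height $n$ is a sequence
$$B_n \to B_{n-1} \to \dots \to B_0 = \mathrm{point}, \qquad B_i = \PP(\C \oplus L_i),$$
in which $L_i$ is a holomorphic line bundle on $B_{i-1}$. Its top space $B_n$ is
a {\bf Bott manifold} \cite{GK}. Building on \cite{CM,CMM,I}, Choi, Hwang and
Jang proved that every isomorphism between the integral cohomology rings of two
Bott manifolds comes from a diffeomorphism \cite{CHJ}. (All ring isomorphisms
in this paper are graded.)

Our subject is the symplectic version of this theorem. A {\bf symplectic Bott
manifold} is a Bott manifold with a K\"ahler form. Averaging the form over the
compact torus does not change its isotopy class, so we may regard it as a
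symplectic toric manifold. We call a symplectic Bott manifold $(M,\omega)$
{\bf rigid} if, for every symplectic toric manifold $(\tM,\tomega)$, each
isomorphism $F\colon \hh^*(M;\Z)\to \hh^*(\tM;\Z)$ with $F([\omega])=[\tomega]$
is induced by a symplectomorphism.

Pabiniak and Tolman proved that $(M,\omega)$ is rigid if $[\omega]$ is rational
and $M$ is {\bf $\Q$-trivial}, meaning that
$\hh^*(M;\Q)\simeq \hh^*((\CP^1)^n;\Q)$ \cite[Theorem 5.1, Proposition 3.7]{PT}.
This covers finitely many diffeomorphism types in each dimension \cite{CM}.
Cho, Lee, Masuda and Park showed that a Fano Bott manifold is determined among
Fano Bott manifolds by its cohomology ring and first Chern class, which
classifies the monotone ones \cite{CLMP}. Toric structures on products of two
projective spaces were studied by McDuff \cite{McD}, and those on projective
bundles over projective spaces by Fanoe \cite{F}. Boyer, Calderbank and
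T{\o}nnesen-Friedman studied the Bott structures compatible with a fixed
symplectic form \cite{BCT}.

To state our result, let $\alpha_i=c_1(L_i)$, and let $y_i$ be the first Chern
class of the vertical tangent bundle of $B_i\to B_{i-1}$. We omit pullbacks from
the notation. The classes $y_1,\dots,y_n$ form a basis of $\hh^2(B_n;\Q)$. Let
$$\calR_i=\big\{\gamma\in \hh^2(B_{i-1};\Z)\ \big|\ \gamma^2=\alpha_i^2,\ \
\gamma\equiv\alpha_i \bmod 2,\ \ \gamma\notin \Z y_k \text{ for all } k\big\}.$$
If $\alpha_i^2\neq0$, this is a finite set, which the proof of
Lemma~\ref{squares} shows how to list.

\begin{definition}\label{nonres}
A Bott tower is {\bf non-resonant} if for each $i$ at least one of the
following holds.
\begin{itemize}
\item[(a)] $\alpha_i^2=0$.
\item[(b)] $\calR_i$ has at most two elements.
\item[(c)] $\calR_i\subset \Q y_j+\Q\alpha_j$ for some $j<i$ with $\alpha_j^2\neq0$.
\item[(d)] $\calR_i\subset \Q y_j+\Q y_k$ for some $k<j<i$ with $\alpha_k=0$
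and $\alpha_j\in\Q y_k$.
\end{itemize}
A Bott manifold is non-resonant if it is the top space of such a tower.
\end{definition}

Here is our main result; it is restated and proved as Theorem~\ref{main}.
Nothing is assumed about the rationality of $\omega$, or about resonance for the
second manifold.

\begin{theorem-non}
Every non-resonant symplectic Bott manifold is rigid.
\end{theorem-non}

\begin{corollary}\label{families}
A Bott manifold $M$ is rigid for every K\"ahler form if
\begin{enumerate}
\item $\dim_\R M\leq 6$, or
\item $M$ is $\Q$-trivial, or
\item $M$ is a fiber product of bundles $\PP(\C\oplus L)$ over $(\CP^1)^m$, or
\item $M$ is Fano.
\end{enumerate}
Moreover, among the Bott towers of a fixed height whose defining integers lie in
$[-N,N]$, all but a proportion $O(N^{-1/2})$ are rigid for every K\"ahler form.
\end{corollary}

\begin{proof}
These manifolds are non-resonant by Proposition~\ref{examples}.
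\end{proof}

In particular, we obtain the symplectic classification of Bott manifolds of
dimension six; see Corollary~\ref{six}. Our second theorem applies to all Bott
manifolds.

\begin{theorem}\label{all}
Let $(M,\omega)$ be any symplectic Bott manifold.
\begin{enumerate}
\item There is $\epsilon>0$, depending only on the tower, such that
$(M,\omega)$ is rigid whenever $[\omega]=\sum\eta_iy_i$ with
$\eta_{i+1}\leq\epsilon\,\eta_i$ for all $i<n$.
\item Let $(\tM,\tomega)$ be a symplectic toric manifold and
$F\colon\hh^*(M;\Z)\to\hh^*(\tM;\Z)$ an isomorphism. Then $F$ preserves the first
Chern class if and only if $F=f^*$ for a diffeomorphism $f$ such that $f^*\omega$
and $\tomega$ are joined by a path of symplectic forms. This is the case whenever
$F([\omega])=[\tomega]$.
\end{enumerate}
\end{theorem}

We do not settle rigidity for resonant Bott manifolds outside the cone in (1).
Resonance first occurs in real dimension eight (Example~\ref{resonant}). Part (2)
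does not close this gap, since cohomologous forms that are deformation equivalent
need not be symplectomorphic \cite{McD2}.

The method is as follows. In \cite{PT} symplectomorphisms come from toric
degenerations, which require a rational form. We use non-integrable almost
complex structures instead. The key observation is that a tower of
$\CP^1$ bundles with an almost complex structure can be recognized symplectically
from a single holomorphic section at each stage. It is then enough to find,
in the first Bott tower, almost holomorphic sections whose normal
bundles are those of the second. A small perturbation of the complex structure
makes them holomorphic and is still tamed by $\omega$. This recovers the slides
of \cite[Proposition 4.8]{PT}, now for all real classes and with control of the
map on cohomology. It also yields symplectomorphisms of a new kind, which are
needed already in dimension six (Example~\ref{new}).

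{\bf Organization.} Section~\ref{sec tame} produces symplectomorphisms from
almost holomorphic subbundles. Section~\ref{sec Bott} collects facts about Bott
manifolds and gives examples of non-resonance. Section~\ref{sec construct}
carries out the two constructions that we need, and Section~\ref{sec proof}
contains the proofs of the theorems.

\section{Symplectomorphisms coming from almost holomorphic subbundles}\label{sec tame}

The aim of this section is Proposition~\ref{criterion}, a sufficient condition
for two Bott manifolds to be symplectomorphic. The tools are classical: Moser's
argument, Thurston's construction of symplectic forms on fibrations (see
\cite{McS} for both), and the rescaling of an extension to a direct sum.

A closed two-form $\omega$ {\bf tames} an almost complex structure $J$ if
$\omega(\xi,J\xi)>0$ for all $\xi\neq0$. We then say that its class is
{\bf tame} for $J$. On a closed manifold, taming is a convex condition on $\omega$
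and a $C^0$-open condition on $J$.

\begin{lemma}\label{moser}
Let $J_t$, $t\in[0,1]$, be a path of almost complex structures on a closed
manifold, and let $c$ be a class that is tame for each $J_t$. If $\omega_0$ and
$\omega_1$ represent $c$ and tame $J_0$ and $J_1$, respectively, then they are
related by a diffeomorphism isotopic to the identity.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into finitely many closed intervals, on each of which a single
form in the class $c$ tames $J_t$. This gives a finite sequence of forms from
$\omega_0$ to $\omega_1$ in which consecutive terms tame a common structure. The
segments joining them consist of cohomologous symplectic forms, so Moser's
theorem applies.
\end{proof}

Let $(Y,J_Y)$ be a closed almost complex manifold, and let $E\to Y$ be a complex
vector bundle of rank two with a complex linear connection $\nabla$, not
necessarily unitary. Write $\db$ for the $(0,1)$ part of $\nabla$. The connection
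splits the tangent bundle of $\PP(E)$ into horizontal and vertical parts. We give
$\PP(E)$ the almost complex structure that is $J_Y$ on the first and standard on
the second. It depends continuously on $(J_Y,\nabla)$ in the $C^0$ topology. It
does not change if we add an $\End(E)$-valued $(1,0)$-form to $\nabla$, or if we
{\bf twist} $E$, that is, tensor it with a line bundle with connection. For the
Chern connection of a holomorphic bundle it is the usual complex structure.

The {\bf type} of a smooth line subbundle $\ell\subset E$ is the class
$c_1(\Hom(\ell,E/\ell))$. Its {\bf defect} is the tensor
$$\delta_\ell\in\Omega^{0,1}\big(Y;\Hom(\ell,E/\ell)\big),\qquad
\delta_\ell(e)=\db e \bmod \ell .$$
We call $\ell$ {\bf holomorphic} if $\delta_\ell=0$. In that case we can make
$\ell$ parallel by adding a $(1,0)$-form to $\nabla$.

\begin{lemma}\label{cone}
Assume that $E$ has a holomorphic line subbundle of type $\alpha$. Let $y$ be the
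first Chern class of the vertical tangent bundle of $\PP(E)$. If $\eta>0$ and
both classes $\beta\pm\eta\alpha\in\hh^2(Y;\R)$ are tame, then $\beta+\eta y$ is
tame on $\PP(E)$.
\end{lemma}

\begin{proof}
After making the subbundle parallel, twisting, and choosing a complement, we have
$$E=\C\oplus N,\qquad c_1(N)=\alpha,\qquad
\nabla=\begin{pmatrix} d&\theta\\0&\nabla_N\end{pmatrix}.$$
For $t>0$, the automorphism $\operatorname{diag}(t,1)$ replaces $\theta$ by
$t\theta$ and acts trivially on the cohomology of $\PP(E)$. Since taming is an
open condition, we may assume that $\theta=0$. By changing its $(1,0)$ part, we
may also assume that $\nabla_N$ preserves a Hermitian metric.

On the complement of the zero section in $N\subset\PP(E)$, let $r=\log|z|$, and
let $\vartheta$ be the angular form of the connection, with integral $1$ on each
circle. Both $dr$ and $\vartheta$ vanish on horizontal vectors, and
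$d\vartheta=-R$ for a form $R$ on $Y$ representing $\alpha$. Choose taming forms
$\omega_\pm$ in the classes $\beta\pm\eta\alpha$, and a one-form $\lambda$ on $Y$
with $\omega_--\omega_+=-2\eta R+d\lambda$. Let $\rho\colon\R\to(0,1)$ be smooth
with $\rho'>0$, such that $\rho$ is a multiple of $e^{2r}$ near $-\infty$ and
$1-\rho$ is a multiple of $e^{-2r}$ near $+\infty$. Set
\begin{align*}
\Omega&=\omega_++d\big(\rho(r)(2\eta\vartheta+\lambda)\big)
=\omega_--d\big((1-\rho(r))(2\eta\vartheta+\lambda)\big)\\
&=(1-\rho)\,\omega_++\rho\,\omega_-+\rho'\,dr\wedge(2\eta\vartheta+\lambda).
\end{align*}
The first line shows that $\Omega$ extends to a smooth closed form on $\PP(E)$.
Along the zero and infinity sections it is the sum of $\omega_\pm$ and a positive
vertical area form, so it tames there. It restricts to $\omega_+$ on the zero
section and has integral $2\eta$ on a fiber. Hence $[\Omega]=\beta+\eta y$.

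Away from the two sections, split a vector as $\xi=\xi_h+\xi_v$, and measure
$\xi_v$ in the cylindrical metric. There are constants $c,C>0$, independent of
$\rho$, such that
$$\Omega(\xi,J\xi)\geq c|\xi_h|^2
+\rho'\Big(\frac{\eta}{\pi}|\xi_v|^2-C|\xi_h||\xi_v|\Big)
\geq\Big(c-\frac{\pi C^2}{2\eta}\rho'\Big)|\xi_h|^2+\frac{\eta\rho'}{2\pi}|\xi_v|^2.$$
So $\Omega$ tames $J$ if we choose $\rho$ with $\sup\rho'$ small.
\end{proof}

A {\bf projective tower} is a sequence $X_n\to\dots\to X_0=\mathrm{point}$ with
$X_i=\PP(E_i)$, where $E_i$ is a smooth complex bundle of rank two on $X_{i-1}$.
We define the classes $y_i$ as for Bott towers. A choice of connections on
$E_1,\dots,E_n$ determines almost complex structures on $X_1,\dots,X_n$ in turn.

On a Bott manifold, each integral class $\alpha$ of degree two is the Chern class
of a unique holomorphic line bundle $L_\alpha$. We write
$E_\alpha=\C\oplus L_\alpha$. Since $E_{-\alpha}$ is a twist of $E_\alpha$,
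changing the sign of some $\alpha_i$ changes neither the complex manifolds in a
Bott tower nor the classes $y_k$. When we compare two towers of the same height,
we identify their real second cohomology groups by $y_i=y_i'$.

\begin{proposition}\label{recognize}
Let $X$ be a projective tower with connections, and let $B'$ be a Bott tower of
the same height $n$. Assume that each $E_i$ has a holomorphic line subbundle of
type $\pm\alpha_i'$. Let $\omega$ be a taming form on $X_n$ and $\omega'$ a
K\"ahler form on $B_n'$, with $[\omega]=[\omega']$. Then there is a
symplectomorphism $(X_n,\omega)\to(B_n',\omega')$ that matches $y_i$ with $y_i'$
for all $i$.
\end{proposition}

\begin{proof}
We may assume that the subbundles $\ell_i$ are parallel and have type
$\alpha_i'$. Suppose that $X_{i-1}$ has been identified with $B_{i-1}'$ by a
diffeomorphism that matches the classes $y_k$. Line bundles are classified by
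their Chern classes, and there is no torsion. So there is a smooth isomorphism
$\ell_i^*\otimes E_i\simeq\C\oplus L_{\alpha_i'}$ that takes
$\ell_i^*\otimes\ell_i$ to $\C$. This identifies $X_i$ with $B_i'$.

We now have two connections on each $E_{\alpha_i'}$, the given one and the Chern
connection of a split metric. The summand $\C$ is parallel for both, and so for
every connection on the segment between them. These segments give a path $J_t$
from the given structure to the complex structure of $B_n'$.

If $\beta+\eta y_i'$ is a K\"ahler class on $B_i'$, then restriction to a fiber
and to the two sections shows that $\eta>0$ and that $\beta\pm\eta\alpha_i'$ are
K\"ahler on $B_{i-1}'$. By Lemma~\ref{cone} and induction on $i$, every K\"ahler
class on $B_n'$ is tame for every $J_t$. Now apply Lemma~\ref{moser}.
\end{proof}

\begin{definition}
Let $\alpha,\alpha'$ be integral classes of degree two on a Bott manifold. We
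write $\alpha\leadsto\alpha'$ if, for every $\epsilon>0$, the holomorphic bundle
$E_\alpha$ has a smooth line subbundle $\ell$ of type $\pm\alpha'$ with
$\sup|\delta_\ell|<\epsilon$.
\end{definition}

This relation does not depend on the fixed metrics used to measure the defect,
or on the signs of $\alpha$ and $\alpha'$. It is reflexive, and it is preserved
by pullback under holomorphic maps.

\begin{proposition}\label{criterion}
Let $B$ and $B'$ be Bott towers of height $n$ such that, for each $i$, the class
$\alpha_i'$ is integral on $B_{i-1}$ and $\alpha_i\leadsto\alpha_i'$ there. If
$\omega$ and $\omega'$ are K\"ahler forms with $[\omega]=[\omega']$, then there is
a symplectomorphism $(B_n,\omega)\to(B_n',\omega')$ that matches $y_i$ with
$y_i'$ for all $i$.
\end{proposition}

\begin{proof}
We prove the following claim by induction on $m$. Given a $C^0$-neighborhood
$\mathcal U$ of the complex structure of $B_m$, there are connections on
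$E_{\alpha_1},\dots,E_{\alpha_m}$ whose almost complex structure lies in
$\mathcal U$, and for which each $E_{\alpha_i}$ has a holomorphic line subbundle
of type $\pm\alpha_i'$.

There is nothing to prove for $m=0$. For $m>0$, fix a Hermitian metric on
$E_{\alpha_m}$ with Chern connection $\nabla$. Choose $\epsilon>0$ so that
$(J',\nabla+A)$ defines an element of $\mathcal U$ whenever $\sup|A|<\epsilon$ and
$J'$ is close enough to the complex structure of $B_{m-1}$. Next, fix a subbundle
$\ell$ of type $\pm\alpha_m'$ with $\sup|\delta_\ell|<\epsilon$. Let $\delta(J')$
be the defect of $\ell$ with respect to $J'$ and $\nabla$, regarded as an
$\End(E_{\alpha_m})$-valued form by means of the orthogonal complement of $\ell$.
Then $\ell$ is holomorphic for $(J',\nabla-\delta(J'))$. Since $\ell$ is fixed,
$\delta(J')$ depends continuously on $J'$ in the $C^0$ topology. Hence
$\sup|\delta(J')|<\epsilon$ for $J'$ close enough to the complex structure. The
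inductive hypothesis provides such a $J'$, and the claim follows.

Finally, take $m=n$, let $\mathcal U$ be the set of structures tamed by $\omega$,
and apply Proposition~\ref{recognize}.
\end{proof}

For Theorem~\ref{all} we also need a version of Thurston's construction.

\begin{lemma}\label{thurston}
Given finitely many choices of connections on a projective tower $X$, there is
$\epsilon>0$ with the following property. If $\eta_1,\dots,\eta_n$ are positive
and $\eta_{i+1}\leq\epsilon\,\eta_i$ for all $i<n$, then a single form in the
class $\sum\eta_iy_i$ tames all of the resulting structures on $X_n$.
\end{lemma}

\begin{proof}
Represent $y_i$ by a closed form $\varphi_i$ on $X_i$ that is positive on the
fibers of $X_i\to X_{i-1}$. Let $\xi_i$ be the image in $TX_i$ of
$\xi\in TX_n$. By compactness, there are $c,C>0$ such that
$\varphi_i(\xi_i,J\xi_i)\geq c|\xi_i|^2-C|\xi_{i-1}|^2$ for all $i$ and each of
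the structures $J$. The projections are holomorphic, so
$\sum\eta_i\varphi_i$ tames $J$ provided that $\epsilon<c/C$.
\end{proof}

\subsection{Examples of almost holomorphic subbundles}

In this subsection all bundles live on a fixed Bott manifold. Our basic examples
are subbundles that concentrate along a divisor.

\begin{lemma}\label{divisor}
Let $\sigma$ be a holomorphic section of $L_u$ with zero set $Z$. Let $\tau$ be a
smooth section of $L_{u'}$ such that $\tau\neq0$ and $\db\tau=0$ at each point of
$Z$. Then $pu+qu'\leadsto pu-qu'$ for all $p,q\in\Z$.
\end{lemma}

\begin{proof}
The case $p=0$ is trivial, and by changing signs we may assume that $p>0$. Let
$e=\sigma^p$, and let $h$ be a smooth section of $L_{u'}^{-q}$ that equals
$\tau^{-q}$ near $Z$. The bundle $E=L_u^p\oplus L_{u'}^{-q}$ is a twist of
$E_{pu+qu'}$. For $\mu>0$, the section $(e,\mu h)$ vanishes nowhere. It spans a
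trivial subbundle $\ell$, whose type is therefore $c_1(E)=pu-qu'$. Moreover,
$$|\delta_\ell|=\frac{\mu\,|e|\,|\db h|}{|e|^2+\mu^2|h|^2}
\leq\min\Big(\frac{|\db h|}{2|h|},\ \frac{\mu\,|\db h|}{|e|}\Big).$$
The first bound vanishes on $Z$, so it is less than $\epsilon/2$ on an open
neighborhood of $Z$ that does not depend on $\mu$. Outside this neighborhood, the
second bound tends to zero uniformly as $\mu\to0$.
\end{proof}

\begin{lemma}\label{compose}
If $E_{\alpha'}$ has a holomorphic line subbundle of type $\alpha$, and
$\alpha'\leadsto\alpha''$, then $\alpha\leadsto\alpha''$.
\end{lemma}

\begin{proof}
Up to a twist, $E_{\alpha'}$ is the smooth bundle $E_\alpha$ with an operator
$\db_0+\theta$, where $\db_0$ is the operator of $E_\alpha$ and $\theta$ is
strictly upper triangular. This operator is isomorphic to $\db_0+t\theta$ for
every $t>0$. Fix $t$ with $\sup|t\theta|<\epsilon/2$. Since $\leadsto$ does not
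depend on the metric, some subbundle of type $\pm\alpha''$ has defect less than
$\epsilon/2$ for $\db_0+t\theta$. Its defect for $\db_0$ is less than $\epsilon$.
\end{proof}

\section{Symplectic Bott manifolds}\label{sec Bott}

In this section we recall the cohomology ring and the K\"ahler cone of a Bott
manifold, solve the equation $\gamma^2=\alpha^2$, and verify non-resonance for the
families in Corollary~\ref{families}.

Let $B$ be a Bott tower. The two standard sections of $B_i\to B_{i-1}$ are
disjoint divisors. They are cut out by holomorphic sections $z_i$ and $\hat z_i$
of the line bundles with Chern classes
$$x_i=\tfrac12(y_i+\alpha_i)\qquad\text{and}\qquad \hat x_i=\tfrac12(y_i-\alpha_i).$$
By the projective bundle formula,
$$\hh^*(B_n;\Z)=\Z[x_1,\dots,x_n]/\big(x_i(x_i-\alpha_i)\big).$$
Thus $y_i^2=\alpha_i^2$ and $y_i\equiv\alpha_i \bmod 2$. We also have
$c_1(B_n)=\sum y_i$. The {\bf defining integers} of the tower are the
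coefficients in $\alpha_i=\sum_{k<i}A_{ik}x_k$; they may be chosen freely.

Let $H_j=\hh^2(B_j;\Q)$, which is the span of $y_1,\dots,y_j$. The {\bf height}
of a class is the least $j$ for which it lies in $H_j$. For an integral class of
height $j$, the coefficient of $y_j$ lies in $\frac12\Z$; for an even class it
lies in $\Z$. We have
$\hh^4(B_j;\Q)=\hh^4(B_{j-1};\Q)\oplus y_jH_{j-1}$, and multiplication by $y_j$ is
injective on $H_{j-1}$. For $\beta,\beta'\in H_{j-1}$,
\begin{equation}\label{product}
(sy_j+\beta)(s'y_j+\beta')=\big(ss'\alpha_j^2+\beta\beta'\big)+y_j\big(s\beta'+s'\beta\big).
\end{equation}
Computations like the first two below appear in \cite{CM,I,CHJ}.

\begin{lemma}\label{squares}
\begin{enumerate}
\item A class of height $j$ whose square lies in $\hh^4(B_{j-1};\Q)$ is a multiple
of $y_j$.
\item Let $\alpha,\alpha'$ be integral classes with $\alpha^2=\alpha'^2$,
$\alpha\equiv\alpha' \bmod 2$, and $\alpha\neq\pm\alpha'$. Then there are an index
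$j$, non-zero integers $a,b$, and $\gamma\in H_{j-1}$ with $\gamma^2=\alpha_j^2$,
such that
$$\alpha=\tfrac{a+b}2\,y_j+\tfrac{a-b}2\,\gamma,\qquad
\alpha'=\tfrac{a-b}2\,y_j+\tfrac{a+b}2\,\gamma .$$
The classes $\frac d2(y_j\pm\gamma)$ are integral, where $d=\gcd(a,b)$.
\item If $\alpha_i^2\neq0$, then $\calR_i$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) is immediate from \eqref{product}.

In (2), the classes $v=\frac12(\alpha+\alpha')$ and $w=\frac12(\alpha-\alpha')$
are integral and non-zero, and $vw=0$. Let $j$ be the larger of their heights. By
\eqref{product}, both have height $j$, and $v=\frac a2(y_j+\gamma)$ and
$w=\frac b2(y_j-\gamma)$ with $\gamma^2=\alpha_j^2$. The classes $v$ and
$by_j-w=\frac b2(y_j+\gamma)$ are integral. Hence so is $\frac d2(y_j+\gamma)$,
and so is its difference with $dy_j$.

For (3), let $sy_j+\beta\in\calR_i$ have height $j$. For each $j$, at most two
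such classes have $\beta=0$. If $\beta\neq0$, then by \eqref{product} the square
$\alpha_i^2$ determines both $j$ and the non-zero class $(2s)(2\beta)$. Since
$2s$ and $2\beta$ are integral, there are finitely many possibilities.
\end{proof}

\begin{lemma}\label{kahler}
Let $\beta\in\hh^2(B_{i-1};\R)$. The class $\beta+\eta y_i$ is K\"ahler on $B_i$
if and only if $\eta>0$ and both $\beta\pm\eta\alpha_i$ are K\"ahler on $B_{i-1}$.
If $\sum\eta_iy_i$ is K\"ahler on $B_n$, then all $\eta_i$ are positive, and
$\eta_k>|s|\,\eta_m$ whenever $\alpha_m=sy_k$.
\end{lemma}

\begin{proof}
A class on a smooth projective toric variety is K\"ahler if and only if it is
positive on all torus invariant curves \cite[\S6.3]{CLS}. An invariant curve in
$B_i$ is a fiber or lies in one of the two sections, on which $y_i$ restricts to
$\pm\alpha_i$. This proves the first claim. By convexity, $\beta$ is then K\"ahler
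too. So $\sum_{i\leq m}\eta_iy_i$ is K\"ahler on $B_m$ for each $m$, and
$\eta_m>0$. Applying this positivity to the K\"ahler classes
$\sum_{i<m}\eta_iy_i\pm\eta_m\alpha_m$ gives the last claim.
\end{proof}

We will modify towers in two ways. First, if $\alpha_j\in H_k$ for some $k<j$,
then $B_j$ is the fiber product of $B_{j-1}$ and $\PP(E_{\alpha_j})$ over $B_k$.
We may therefore {\bf reorder} the tower by moving stage $j$ to position $k+1$.
This preserves the complex manifold $B_n$ and permutes the pairs $(y_i,\alpha_i)$.

Second, suppose that we are given classes $\alpha_i'\in\hh^2(B_{i-1};\Z)$ with
\begin{equation}\label{companion}
\alpha_i'^2=\alpha_i^2\qquad\text{and}\qquad\alpha_i'\equiv\alpha_i \bmod 2
\qquad\text{for all } i.
\end{equation}
The classes $x_i'=x_i+\frac12(\alpha_i'-\alpha_i)$ form an integral basis and
satisfy $x_i'(x_i'-\alpha_i')=0$. So the $\alpha_i'$ define a Bott tower $B'$ for
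which $y_i'\mapsto y_i$ is an isomorphism of integral cohomology rings. We call
$B'$ a {\bf companion} of $B$. Conversely, \eqref{companion} holds whenever
$y_i'\mapsto y_i$ is such an isomorphism. Companions have the same sets
$\calR_i$.

\begin{proposition}\label{examples}
The Bott manifolds in (1)--(4) of Corollary~\ref{families} are non-resonant.
Among the towers of height $n$ with $|A_{ik}|\leq N$, the proportion of resonant
ones is $O(N^{-1/2})$.
\end{proposition}

\begin{proof}
(1) In any tower, $\alpha_1=0$ and $\alpha_2\in\Q y_1$. So the first two stages
satisfy (a) and the third satisfies (d).

(2) The classes of square zero span $H_n$. By Lemma~\ref{squares}(1), this forces
$\alpha_i^2=y_i^2=0$ for all $i$.

(3) Here $\alpha_1=\dots=\alpha_m=0$, and every $\alpha_i$ lies in $H_m$. Assume
that $\alpha_i^2\neq0$. An element of $\calR_i$ of height $j>m$ would be a
multiple of $y_j$, and by parity an integer multiple. Hence $\calR_i\subset H_m$.
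Now $(\sum a_ky_k)^2=2\sum_{k<l}a_ka_ly_ky_l$ on $B_m$. If this square is
non-zero, it determines the set $\{k\mid a_k\neq0\}$. If that set has two
elements, (d) holds. If it has more, the square determines $(a_k)$ up to sign, and
(b) holds.

In the two remaining cases we show that (a) or (b) holds at the stages in
question. Suppose instead that $\alpha_i^2\neq0$ and that
$\alpha'\in\calR_i\setminus\{\pm\alpha_i\}$. Apply Lemma~\ref{squares}(2) to
$\alpha_i$ and $\alpha'$. Since $\alpha'\notin\Z y_j$, we have $a+b\neq0$, so
$\alpha_i$ has height $j$.

(4) For each $k$, start with a fiber of $B_k\to B_{k-1}$ and lift it to one of
the two sections at each later stage. The sections can be chosen so that the
resulting curve $C_k$ satisfies $y_l\cdot C_k=-|\alpha_l\cdot C_k|$ for $l>k$. We
also have $y_k\cdot C_k=2$, and $y_l\cdot C_k=0$ for $l<k$. Since $c_1\cdot C_k>0$,
$$\sum_{l>k}|\alpha_l\cdot C_k|\leq1 .$$
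Hence $a+b=\alpha_i\cdot C_j=\pm1$. It follows that $u=\frac12(y_j+\gamma)$ is
integral and that $|a-b|>|b|\geq1$. Note that $\alpha_i=(a-b)u+by_j$. Let $k<j$.
If $\alpha_j\cdot C_k\neq0$, then $y_j\cdot C_k=-1$ and $\alpha_i\cdot C_k=0$, so
$a-b$ divides $b$, which is impossible. Thus $\alpha_j\cdot C_k=y_j\cdot C_k=0$,
and then $|\alpha_i\cdot C_k|\leq1$ gives $u\cdot C_k=0$. As this holds for all
$k<j$, we get $\alpha_j=\gamma=0$. So $\alpha_i^2=0$, a contradiction.

For the last claim, write $\alpha_i=\sum a_{ik}y_k$. By (1), we need only
consider $i\geq4$. Assume that $a_{i,i-1}\neq0$ and that
$$P_i=a_{i,i-2}\,a_{i,i-3}\,a_{i-1,i-2}\,a_{i-1,i-3}$$
is not the square of a rational number. Then $j=i-1$, and
$(\alpha_i-a_{i,i-1}y_{i-1})^2=t^2\alpha_{i-1}^2$ with $t=\frac12(a-b)$.
Comparing the coefficients of $y_{i-2}y_{i-3}$ shows that $P_i$ is a square, a
contradiction.

It remains to count the towers that violate this assumption. The number
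$2^na_{ik}$ is an integer, and $a_{ik}-\frac12A_{ik}$ depends only on the earlier
stages and on the $A_{il}$ with $l>k$. So each $a_{ik}$ vanishes for a proportion
$O(N^{-1})$ of the towers. Now let $A_{i,i-3}$ vary alone. The only factor of $P_i$
that changes is $a_{i,i-3}$. If the other three are non-zero, then $P_i$ is a
square only if $2^na_{i,i-3}=Dr^2$ for an integer $r$ and a fixed square-free
integer $D$. An interval of length $O(N)$ contains $O(N^{1/2})$ such numbers,
uniformly in $D$.
\end{proof}

\begin{example}\label{resonant}
Let $\alpha_1=\alpha_2=0$, $\alpha_3=3x_1+x_2$, and
$\alpha_4=\frac32y_3+\frac12\gamma$, where $\gamma=x_1+3x_2$. Then $\calR_4$
contains both $\alpha_4$ and $\frac12y_3+\frac32\gamma$, and the tower is resonant.
\end{example}

We close with three results from the literature.

\begin{proposition}\label{known}
\begin{enumerate}
\item {\rm(\cite{MP}; see \cite[Proposition 3.7]{PT})} A symplectic toric manifold
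with the integral cohomology ring of a Bott manifold is symplectomorphic to a
symplectic Bott manifold.
\item {\rm(\cite[Proposition 4.1]{CMM})} An isomorphism
$\hh^*(B_n;\Z)\to\hh^*(B_n';\Z)$ takes each $y_i$ to a non-zero rational multiple
of $y'_{\pi(i)}$, for some permutation $\pi$.
\item {\rm(\cite[Theorem 3.1]{I})} Over a Bott manifold, sums of two complex line
bundles with the same total Chern class are isomorphic as smooth bundles.
\end{enumerate}
\end{proposition}

\section{Constructing symplectomorphisms between companions}\label{sec construct}

We now establish the relation $\alpha\leadsto\alpha'$ in two situations. The first
corresponds to the slides of \cite[Section 4]{PT}, and it lets us simplify any
tower. The second, Lemma~\ref{surface}, uses divisors that need not be torus
invariant.

\begin{lemma}\label{slide}
Let $\alpha=sy_j+t\alpha_j$ and $\alpha^*=ty_j+s\alpha_j$, where $s\pm t\in\Z$.
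These classes are integral, are congruent modulo $2$, and have the same square.
Moreover:
\begin{enumerate}
\item $\alpha\leadsto\alpha^*$.
\item If $|s|\geq|t|$ and $\alpha^*\leadsto\alpha'$, then $\alpha\leadsto\alpha'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=s+t$ and $b=s-t$. Then $\alpha=ax_j+b\hat x_j$,
$\alpha^*=ax_j-b\hat x_j$, and $x_j\hat x_j=0$, which gives the first assertion.
For (1), apply Lemma~\ref{divisor} to $z_j$ and $\hat z_j$. In (2) we have
$ab\geq0$, and we may assume that $a,b\geq0$. The section $(z_j^a,\hat z_j^b)$
spans a holomorphic subbundle of type $\alpha$ in
$L_{x_j}^a\oplus L_{\hat x_j}^b$, which is a twist of $E_{\alpha^*}$. Now apply
Lemma~\ref{compose}.
\end{proof}

We say that stage $i$ is {\bf reducible} if $\alpha_i=sy_j+t\alpha_j$ with $j<i$,
$s\pm t\in\Z$, and $|s|>|t|$. The corresponding {\bf reduction} is the companion
in which $\alpha_i$ is replaced by $\alpha_i^*=ty_j+s\alpha_j$ and the other
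$\alpha_k$ are kept. A tower is {\bf reduced} if no stage is reducible. For
integral forms, and without the statement about the $y_k$, the first claim below
is essentially \cite[Corollary 4.10]{PT}.

\begin{proposition}\label{reduce}
Let $B^*$ be a reduction of $B$. For every K\"ahler form $\omega$ on $B_n$, there
are a K\"ahler form $\omega^*$ on $B_n^*$ and a symplectomorphism
$(B_n,\omega)\to(B_n^*,\omega^*)$ that matches the classes $y_k$. Every tower can
be made reduced by finitely many reductions.
\end{proposition}

\begin{proof}
Let $C\subset B_{i-1}$ be an invariant curve. Its image in $B_j$ is a point, a
fiber, or a curve in one of the two sections. In each case
$(x_j\cdot C)(\hat x_j\cdot C)\geq0$, so
$$(\alpha_i\cdot C)^2-(\alpha_i^*\cdot C)^2
=4(s^2-t^2)(x_j\cdot C)(\hat x_j\cdot C)\geq0 .$$
Hence $\beta\pm\eta\alpha_i^*$ are K\"ahler whenever $\beta\pm\eta\alpha_i$ are.
By Lemma~\ref{kahler}, the K\"ahler cone of $B_m$ is contained in that of $B_m^*$
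for $m=i$, and then by induction for all $m\geq i$. So $[\omega]$ contains a
K\"ahler form $\omega^*$ on $B_n^*$. Lemma~\ref{slide}(1) and
Proposition~\ref{criterion} give the symplectomorphism.

A reduction lowers either the height of $\alpha_i$ or the absolute value of its
leading coefficient, which lies in $\frac12\Z$. Whether stage $i$ is reducible
depends only on the first $i$ stages. So we can treat the stages one at a time,
in increasing order.
\end{proof}

The stages with $\alpha_i^2=0$ reduce to the normal form familiar from
\cite{CM,PT}.

\begin{lemma}\label{normal}
Assume that no stage with $\alpha_i^2=0$ is reducible. Then at each such stage,
either $\alpha_i=0$, or $\alpha_i=\pm\frac12y_k=\pm x_k$ for some $k$ with
$\alpha_k=0$.
\end{lemma}

\begin{proof}
We use induction on $i$. If $\alpha_i\neq0$, then $\alpha_i=sy_k$ with
$\alpha_k^2=0$, by Lemma~\ref{squares}(1). If $s$ were an integer, the stage would
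be reducible with $t=0$. So $2s$ is odd, and hence $y_k$ and $\alpha_k$ are even.
By induction, $\alpha_k=0$. Then $\alpha_i=sy_k+\frac12\alpha_k$, which is
reducible unless $|s|=\frac12$.
\end{proof}

For $\kappa\in\{0,1\}$, let $\Sigma_\kappa$ be the Hirzebruch surface given by the
tower of height two with $\alpha_2=\kappa x_1$. On $\Sigma_1$, the class
$sy_2+tx_1$ is integral if and only if $s\pm t\in\Z$.

\begin{lemma}\label{surface}
Let $\alpha,\alpha'\in\hh^2(\Sigma_\kappa;\Z)$ satisfy $\alpha^2=\alpha'^2\neq0$
and $\alpha\equiv\alpha' \bmod 2$. If $\kappa=1$, assume also that
$\alpha'=s'y_2+t'x_1$ with $|s'|\leq|t'|$. Then $\alpha\leadsto\alpha'$.
\end{lemma}

\begin{proof}
If $\kappa=1$, Lemma~\ref{slide}(2) allows us to assume that the coefficients of
$\alpha$ satisfy the same inequality as those of $\alpha'$. We may also assume
that $\alpha\neq\pm\alpha'$. Apply Lemma~\ref{squares}(2). Since $\alpha^2\neq0$,
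we have $j=2$, so for some $g\in\Q$,
$$\alpha=\tfrac{a+b}2\,y_2+\tfrac{a-b}2\,g\,x_1,\qquad
\alpha'=\tfrac{a-b}2\,y_2+\tfrac{a+b}2\,g\,x_1 .$$
Changing the sign of $\alpha'$ replaces $(a,b,g)$ by $(b,a,-g)$, so we may assume
that $g\geq0$. If $\kappa=1$, then $|a+b|\leq g|a-b|$ and $|a-b|\leq g|a+b|$, and
adding these gives $g\geq1$. Thus $g\geq\kappa$ in both cases.

Let $d=\gcd(a,b)$, and consider the integral classes $u=\frac d2(y_2+gx_1)$ and
$u'=-\frac d2(y_2-gx_1)$. Put $m=\frac d2(g+\kappa)$ and $m'=\frac d2(g-\kappa)$.
Then
$$u=mx_1+d\,\hat x_2=m'x_1+d\,x_2,\qquad u'=mx_1-d\,x_2=m'x_1-d\,\hat x_2 ,$$
so $m$ and $m'$ are non-negative integers. Define a holomorphic section of $L_u$
and two meromorphic sections of $L_{u'}$ by
$$\sigma=z_1^m\hat z_2^{\,d}-\hat z_1^{m'}z_2^d,\qquad
h_0=z_1^m/z_2^d,\qquad h_1=\hat z_1^{m'}/\hat z_2^{\,d}.$$
The sections $h_0$ and $h_1$ are holomorphic on the open sets $U_0=\{z_2\neq0\}$
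and $U_1=\{\hat z_2\neq0\}$, respectively, and these cover $\Sigma_\kappa$. Let
$Z$ be the zero set of $\sigma$. Since $z_1$ and $\hat z_1$ have no common zero,
$h_k$ does not vanish on $Z\cap U_k$. Also, $h_0-h_1=\sigma/(z_2\hat z_2)^d$
vanishes on $Z\cap U_0\cap U_1$.

Let $\{\chi,1-\chi\}$ be a partition of unity subordinate to $\{U_0,U_1\}$, and set
$\tau=\chi h_0+(1-\chi)h_1$. Then $\tau$ has no zero on $Z$, and
$\db\tau=(h_0-h_1)\,\db\chi$ vanishes on $Z$. Finally, $\alpha=pu+qu'$ and
$\alpha'=pu-qu'$ with $p=a/d$ and $q=-b/d$. So Lemma~\ref{divisor} applies.
\end{proof}

\begin{example}\label{new}
Consider $\PP(\calO\oplus\calO(1,6))$ and $\PP(\calO\oplus\calO(3,2))$ over
$\CP^1\times\CP^1$. The class $\lambda_1x_1+\lambda_2x_2+y_3$ is K\"ahler on both
exactly when $\lambda_1>3$ and $\lambda_2>6$. By Lemma~\ref{surface} and
Proposition~\ref{criterion}, the two manifolds are symplectomorphic throughout this
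range, although both towers are reduced.
\end{example}

\section{Proof of the main theorem}\label{sec proof}

In this section we prove the theorem below. We then prove Theorem~\ref{all}, and
conclude with the classification in dimension six.

\begin{theorem}\label{main}
Let $(M,\omega)$ be a non-resonant symplectic Bott manifold, and let
$(\tM,\tomega)$ be a symplectic toric manifold. Every isomorphism
$F\colon\hh^*(M;\Z)\to\hh^*(\tM;\Z)$ with $F([\omega])=[\tomega]$ is induced by a
symplectomorphism $(\tM,\tomega)\to(M,\omega)$.
\end{theorem}

We first show that it suffices to compare companions. This step does not use
non-resonance. The induction is modeled on that of \cite{CHJ}, and the use of the
K\"ahler class extends \cite[Lemma 5.2]{PT}. For isomorphisms that preserve $c_1$,
compare \cite[Theorem 2.6]{CLMP}.

\begin{proposition}\label{match}
Let $B$ and $B'$ be Bott towers, with $B'$ reduced, and identify their integral
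cohomology rings by an isomorphism. Assume either that some class is K\"ahler for
both, or that their first Chern classes agree. Then $B'$ can be reordered so that
$y_i'=y_i$ for all $i$. It is then a reduced companion of $B$.
\end{proposition}

\begin{proof}
By Proposition~\ref{known}(2), the two bases $\{y_i\}$ and $\{y_i'\}$ agree up to
order and rational factors. If the Chern classes agree, all the factors are $1$.
If $\sum\eta_iy_i=\sum\eta_i'y_i'$ is K\"ahler for both, the factors are positive
by Lemma~\ref{kahler}. In the K\"ahler case we may also assume that $B$ is
reduced, by Proposition~\ref{reduce}. Note that reordering keeps a tower reduced.

Suppose that $y_i'=y_i$ for $i\leq k$, where $k<n$, and consider the lattice
$\Lambda=\hh^2(B_n;\Z)/\hh^2(B_k;\Z)$. We claim that if $j>k$ and
$y_j'^2\in\hh^4(B_k;\Q)$, then one of the following holds.
\begin{itemize}
\item[(A)] $\alpha_j'\in H_k$. In $\Lambda$, the class $y_j'$ is twice the
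primitive class $x_j'$.
\item[(B)] $\alpha_j'=sy_l'$, where $2s$ is odd, $k<l<j$, and $\alpha_l'\in H_k$.
In $\Lambda$, the class $y_j'=2x_j'-2s\,x_l'$ is primitive and is congruent to
$x_l'$ modulo $2$.
\end{itemize}
Indeed, suppose that $\alpha_j'$ has height $l>k$ in $B'$. By
Lemma~\ref{squares}(1) it equals $sy_l'$, and $2s$ is odd because $B'$ is reduced.
Hence $y_l'^2\in\hh^4(B_k;\Q)$, and $y_l'$ and $\alpha_l'$ are even. If
$\alpha_l'$ were not in $H_k$, the same reasoning would show that its leading
coefficient is not an integer, which is impossible for an even class. This proves
the claim.

Now write $y_{k+1}=\lambda y_j'$. Then $j>k$, and the claim applies to $j$. In
$\Lambda$ we have $y_{k+1}=2x_{k+1}$. In case (A), therefore, $\lambda=1$, and
moving stage $j$ to position $k+1$ completes the inductive step. In case (B) we
get $\lambda=2$, which cannot happen if the Chern classes agree.

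It remains to exclude (B) in the K\"ahler case. In $\Lambda$ we have
$x_{k+1}=y_j'\equiv x_l' \bmod 2$. Write $y_l'=\mu y_m$; then $m>k+1$. As $B$ is
reduced, the claim also applies to stage $m$ of $B$. The primitive element of
$\Lambda$ on the ray through $y_m$ is $x_l'$, so it is congruent to $x_{k+1}$ and
not to any other $x_r$ with $r>k$. Hence stage $m$ is in case (B), with
$\alpha_m=s_1y_{k+1}$ for some odd $2s_1$, and $\mu=2$. It follows that
$\eta_j'=2\eta_{k+1}$ and $\eta_m=2\eta_l'$. Lemma~\ref{kahler} now gives
$$\eta_{k+1}>\tfrac12\eta_m=\eta_l'>\tfrac12\eta_j'=\eta_{k+1},$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M=B_n$, where $B$ is non-resonant. By Propositions~\ref{known}(1) and
\ref{reduce}, we may assume that $\tM=B_n'$ for a reduced tower $B'$, and that
$\tomega$ is K\"ahler. We may also reduce those stages of $B$ at which
$\alpha_i^2=0$, until none of them is reducible. This preserves non-resonance: the
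sets $\calR_i$ and the classes $\alpha_j$ with $\alpha_j^2\neq0$ do not change,
and in (d) the conditions $\alpha_k=0$ and $\alpha_j\in\Q y_k$ persist.

By Proposition~\ref{match}, we may assume that $F(y_i)=y_i'$ for all $i$, so that
\eqref{companion} holds. The $y_i$ generate the rational cohomology ring.
By Proposition~\ref{criterion}, it therefore suffices to show that
$\alpha_i\leadsto\alpha_i'$ on $B_{i-1}$ for each $i$.

Assume first that $\alpha_i^2=0$. By Lemma~\ref{normal}, each of $\alpha_i$ and
$\alpha_i'$ is zero or of the form $\pm\frac12y_k$. Their difference is even, so
$\alpha_i'=\pm\alpha_i$.

Now assume that $\alpha_i^2\neq0$. Since $B'$ is reduced, $\alpha_i'\in\calR_i$.
If $\alpha_i=sy_j$ with $s\in\Z$, pass to the class $s\alpha_j$, and repeat this
step for as long as possible. Each step lowers the height and preserves the square
and the parity, so we arrive at a class $\alpha\in\calR_i$. By
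Lemma~\ref{slide}(2), it is enough to prove that $\alpha\leadsto\alpha_i'$. This is
clear if $\alpha=\pm\alpha_i'$, which settles case (b) of
Definition~\ref{nonres}. So assume that $\alpha\neq\pm\alpha_i'$.

In case (c), write $\alpha=sy_j+t\alpha_j$ and $\alpha_i'=s'y_j+t'\alpha_j$. Since
$\alpha_j^2\neq0$, equation \eqref{product} gives $s^2+t^2=s'^2+t'^2$ and
$st=s't'$. Hence $\pm\alpha_i'=ty_j+s\alpha_j$. Half the sum and half the
difference of this class and $\alpha$ are integral; up to sign, they are
$(s+t)x_j$ and $(s-t)\hat x_j$. So $s\pm t\in\Z$, and Lemma~\ref{slide}(1) applies.

In case (d), Lemma~\ref{normal} gives $\alpha_j=\pm\kappa x_k$ with
$\kappa\in\{0,1\}$, and we have seen that $\alpha_j'=\pm\alpha_j$. Moving stages
$k$ and $j$ to the first two positions gives a holomorphic map
$B_{i-1}\to\Sigma_\kappa$. It is injective on cohomology, and it identifies
$\hh^2(\Sigma_\kappa;\Z)$ with the integral classes in $\Q y_j+\Q y_k$. Write
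$\alpha_i'=s'y_j+t'x_k$. If $\kappa=1$, then $s'\pm t'\in\Z$ and
$x_k=\pm\alpha_j'$, so $|s'|\leq|t'|$ because $B'$ is reduced. By
Lemma~\ref{surface}, $\alpha\leadsto\alpha_i'$ on $\Sigma_\kappa$, and hence on
$B_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Let $M=B_n$. By Lemmas~\ref{squares}(3) and \ref{normal}, the tower $B$ has only
finitely many reduced companions. Let $B'$ be one of them, and set
$v_i=\frac12(\alpha_i+\alpha_i')$ and $w_i=\frac12(\alpha_i-\alpha_i')$. Since
$v_iw_i=0$, Proposition~\ref{known}(3) gives a smooth isomorphism
$E_{\alpha_i}\simeq L_{v_i}\oplus L_{w_i}$. So $E_{\alpha_i}$ has a connection with
a parallel line subbundle of type $\alpha_i'$. Let $J_{B'}$ be the almost complex
structure that these connections define on $B_n$.

Choose $\epsilon$ as in Lemma~\ref{thurston} for the complex structure of $B_n$
together with all the $J_{B'}$. Decrease it so that it also works for the complex
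structure of each $B_n'$. Let $c=\sum\eta_iy_i$, where $\eta_i>0$ and
$\eta_{i+1}\leq\epsilon\,\eta_i$. Then $c$ is positive on all curves in $B_n$ and
in each $B_n'$, so it is K\"ahler on all of these manifolds. Let $\Omega$ be a form
in the class $c$ that tames both the complex structure of $B_n$ and $J_{B'}$. By
Lemma~\ref{moser}, $\Omega$ is isotopic to every K\"ahler form on $B_n$ in this
class. Applying Proposition~\ref{recognize} to $J_{B'}$ and $\Omega$, we conclude:
\begin{itemize}
\item[($*$)] Any two K\"ahler forms on $B_n$ and $B_n'$ in the class $c$ are
related by a symplectomorphism that matches $y_i$ with $y_i'$ for all $i$.
\end{itemize}

Now let $F$ preserve either the symplectic class or the first Chern class. By
Propositions~\ref{known}(1), \ref{reduce} and \ref{match}, we may assume that
$\tM=B_n'$ for a reduced companion $B'$, that $\tomega$ is K\"ahler, and that
$F(y_i)=y_i'$. In particular, $F$ preserves $c_1=\sum y_i$ in both cases.

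Claim (1) is now ($*$) with $c=[\omega]$. For (2), take any class $c$ as above.
The diffeomorphism in ($*$) has the required property, because the K\"ahler forms
on a complex manifold form a convex set. The converse holds because $c_1$ is
constant along a path of symplectic forms.
\end{proof}

Finally, consider a symplectic Bott manifold of real dimension six. If it is
$\Q$-trivial, Proposition~\ref{reduce} and Lemma~\ref{normal} put it in the normal
form of \cite[Proposition 5.6]{PT}, now with real parameters. The other manifolds
are classified as follows.

\begin{corollary}\label{six}
Every six-dimensional symplectic Bott manifold that is not $\Q$-trivial is
symplectomorphic to a bundle $\PP(E_\alpha)\to\Sigma_\kappa$, where
$\kappa\in\{0,1\}$ and $\alpha^2\neq0$, with a K\"ahler form in some class
$\beta+\eta y_3$. Two such manifolds are symplectomorphic if and only if they have
the same data
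$$\kappa,\qquad \beta,\qquad \eta,\qquad \alpha^2,\qquad \alpha \bmod 2,$$
up to interchanging the factors of $\Sigma_0=\CP^1\times\CP^1$.
\end{corollary}

\begin{proof}
For the first claim, reduce the second stage. If the data agree, then the towers
are companions with the same symplectic class, and
Corollary~\ref{families}(1) applies. Conversely, by Propositions~\ref{reduce} and
\ref{match}, a symplectomorphism matches the classes $y_1,y_2,y_3$ up to order. It
preserves $y_3$, the only one with non-zero square. Hence it preserves
$\alpha^2=y_3^2$, the parity of $\alpha$, and both terms of $\beta+\eta y_3$. If
$\kappa=0$, both $y_1$ and $y_2$ are even; if $\kappa=1$, only $y_1$ is. So $\kappa$
is preserved, and $y_1$ and $y_2$ can be interchanged only if $\kappa=0$.
\end{proof}

\end{document}
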